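\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ee}{\mathbf{e}}

\title[Discriminant curves of Abelian surfaces]{The Hesse pencil and the discriminant curve of an arbitrary polarized Abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the discriminant curve $W$ of every Abelian surface with an irreducible polarization of type $(1,3)$. We give its equation in terms of four theta constants, and we show that its singularities fall into exactly nineteen types, twelve of them with $W$ irreducible. For an arbitrary polarization with $L^2\geq 6$, we give a necessary and sufficient condition for the discriminant of a general net to have only nodes and cusps. As an application, all the surfaces of Alessandro and Catanese built on an irreducible polarization have at most rational double points.
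\end{abstract}

\maketitle

\section*{Introduction.}

Let $L$ be a polarization of type $(1,3)$ on an Abelian surface $A$. Unless $(A,L)$ is a polarized product, the singular members of $|L|=\PP^2$ form a curve $W$ of degree $18$, the discriminant curve. How does $W$ depend on $(A,L)$, and how singular can it be?

Birkenhake and Lange \cite{b-l-13} studied the surfaces $E\times E$ polarized by the sum of the two axes and the antidiagonal. We call these \emph{Birkenhake--Lange pairs}. For them $W$ is a triple cubic together with its nine flex tangents (see also \cite[Prop.~4.3]{la-se}). Casnati \cite{casnati} studied the covering defined by $|L|$ for bielliptic surfaces, and Dias \cite{dias} found equations for this covering in general. Deforming a Birkenhake--Lange pair, Lange and Sernesi \cite{la-se} proved that for a general pair $W$ is irreducible, with $72$ cusps and $36$ possibly infinitely near nodes. Catanese and Sernesi \cite{ca-se} then showed that the $36$ nodes are distinct. The degeneration argument does not tell which pairs are general, or what happens for the others.

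We answer both questions, starting from an equation for $W$. Write $f=(f_0,\dots,f_4)$ for the binary quartic $\sum\binom 4i f_it_0^{4-i}t_1^i$, and put
\begin{align*}
J(f)&=f_0f_2f_4+2f_1f_2f_3-f_0f_3^2-f_1^2f_4-f_2^3,\\
\tau f&=(-4f_1-4f_4,\ -f_0-4f_3,\ -2f_2,\ f_4,\ 4f_3).
\end{align*}
In canonical coordinates $y=(y_0,y_1,y_2)$ on $|L|$, let
\begin{gather*}
a=\textstyle\sum y_i^3,\qquad b=3y_0y_1y_2,\qquad \psi=\sum y_i^6-10\sum_{i<j}y_i^3y_j^3,\\
Q_y=\big(b^2,\ \tfrac14(\psi-a^2),\ ab,\ -b^2,\ -\psi-2a^2\big).
\end{gather*}
Let $M$ be the $2\times2$ matrix of theta constants defined in \eqref{M} below, and set $(f\circ M)(t)=f(tM)$.

\begin{theorem}\label{eq}
For every pair $(A,L)$ of type $(1,3)$ which is not a polarized product, the divisor $W$ has the equation
$$J\big(\tau(Q_y\circ M)\big)=0 .$$
\end{theorem}

The system $|L|$ contains four distinguished curves, which are images of theta divisors under isogenies of degree $3$. Let $k$ be the number of those having a tacnode, and $m$ the number of those which are reducible. Both numbers are read off from $M$ (Proposition \ref{four}).

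\begin{theorem}\label{list}
Let $(A,L)$ be of type $(1,3)$ and not a polarized product. Exactly one of the following holds.
\begin{itemize}
\item[(I)] $A$ contains no elliptic curve $E$ with $E\cdot L=2$. Then $W$ is reduced and irreducible, and its singularities are $9(4-k-m)$ nodes, $18(4-k)$ cusps, $3m$ ordinary triple points and $9k$ points of type $E_6$. The pairs $(k,m)$ which occur are the six with $k+m\leq2$, and
$$(2,1),\ (1,2),\ (3,1),\ (1,3),\ (4,0),\ (0,4).$$
\item[(II)] $A$ contains such a curve, and $(A,L)$ is not a Birkenhake--Lange pair. Then $W=2F+W'$, where $F$ is a smooth cubic and $W'$ is an irreducible curve of degree $12$, simply tangent to $F$ at $18$ smooth points. The singularities of $W'$ are $9(4-k-m)$ nodes, $18(1-k)$ cusps, $3m$ ordinary triple points and $9k$ points of type $E_6$. The pairs which occur are $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, $(0,2)$.
\item[(III)] $(A,L)$ is a Birkenhake--Lange pair. Then $W$ is three times a smooth cubic plus its nine flex tangents, with two types according as the cubic is equianharmonic or not \cite[\S2.1]{ca-se}.
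\end{itemize}
\end{theorem}

So the theorem of \cite{ca-se} holds exactly in case (I) with $k=m=0$. It fails for some surfaces of Picard number one (Remark \ref{rho}). At the other extreme, the singularities of $W$ can be just $36$ points of type $E_6$. A curve of degree $18$ with these singularities was found by Bonnaf\'e \cite{bonnafe} among the invariants of a reflection group.

The next theorem covers all polarizations.

\begin{theorem}\label{all}
Let $(A,L)$ be any polarized Abelian surface with $L^2=2d\geq6$. The discriminant $W$ of a general net in $|L|$ is a reduced curve with only nodes and cusps if and only if none of the following holds:
\begin{itemize}
\item[(a)] $A$ contains an elliptic curve $E$ with $E\cdot L\leq3$;
\item[(b)] $L\equiv\Theta_1+\Theta_2$, for theta divisors with $\Theta_1\cdot\Theta_2\leq3$ (so $d=4$ or $5$);
\item[(c)] $d=3$ and some member of $|L|$ has a tacnode.
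\end{itemize}
In that case $W$ is irreducible of degree $6d$, with exactly $6d(3d-7)$ nodes and $24d$ cusps.
\end{theorem}

For $d\geq4$ and Picard number one, the only exception is therefore type $(2,2)$.

Finally, Alessandro and Catanese \cite{al-cat} attached to a pair of type $(1,3)$ the so-called AC3 surface, which was shown in \cite{ca-se} to be smooth for a general pair. We treat every pair.

\begin{theorem}\label{AC3}
If $(A,L)$ is not a polarized product, its AC3 surface has at most rational double points. It is the canonical model of a surface with $p_g=q=2$ and $K^2=6$.
\end{theorem}

Several ideas come from earlier work. The incidence curve and the use of Pl\"ucker's formulae are from \cite{la-se}. The parametrization of the moduli space by $2\times2$ matrices modulo two tetrahedral groups is due to Mukai \cite{mukai}; we reprove the part we need, in our coordinates. The dimension estimate for equigeneric families is that of \cite{a-c,d-s}, and the rigidity of hyperelliptic curves goes back to \cite{pirola}. Curves of genus two on general Abelian surfaces are studied in \cite{k-lc}, and surfaces with $p_g=q=2$, $K^2=6$ are classified in \cite{djz}.

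\section{Notation}

1) We work over $\CC$. The \emph{degree} of a curve on $A$ is its intersection number with $L$, and $\equiv$ is numerical equivalence. A nonzero effective divisor is either ample or numerically a multiple of an elliptic curve. A \emph{theta divisor} is an effective divisor with $\Theta^2=2$. It is a smooth curve of genus $2$ or a union of two elliptic curves.

\medskip

2) Let $L^2=2d\geq6$. If $A$ contains an elliptic curve of degree $1$, then $(A,L)$ is a polarized product and all members of $|L|$ are singular. Otherwise $|L|$ has no base points \cite[\S10.1]{b-l}. For $d=3$ the word \emph{product} refers to the first case.

\medskip

3) We put $\ee(x)=\exp(2\pi ix)$, $\om=\ee(1/3)$ and $\theta=\om-\om^2$. The letter $\zeta$ denotes a cube root of unity. Points of $\CC^2$ on which binary forms are evaluated are row vectors, $\nabla f$ is the gradient of $f$, and $\propto$ means proportionality.

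\section{The Hesse pencil, binary quartics and theta constants}

\subsection{The group action on the plane.}
Let $G\cong(\ZZ/3)^2$ be generated by the cyclic permutation of $y_0,y_1,y_2$ and by $\mathrm{diag}(1,\om,\om^2)$. Let $\iota$ exchange $y_1$ and $y_2$, and let $\hat G=\langle G,\iota\rangle$, a group of order $18$. We use the following classical facts (see \cite{a-d} and \cite[\S2]{ca-se}).

\begin{enumerate}
\item The Hesse pencil consists of the cubics $t_0a+t_1b=0$. Its nine base points are called \emph{flexes}. Its singular members are four triangles, given by the roots of
$$N(t)=t_0(t_0^3+t_1^3).$$
The group $G$ permutes the sides of each triangle transitively.
\item The points with nontrivial stabilizer in $\hat G$ are the flexes and the points of the nine \emph{mirrors}. These are the translates of $\ell=\{y_1=y_2\}$, and their union is $\Pi=\prod_{i<j}(y_i^3-y_j^3)=0$. Distinct points of $\ell$ lie in distinct orbits.
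\item The points with nontrivial stabilizer in $G$ are the twelve \emph{vertices} of the triangles. In the coordinates $(y_0,y_1)$, the vertices on $\ell$ are the roots of
$$P(t)=t_1(t_0^3-t_1^3).$$
\item The map $(a,b,\psi):\PP^2\to\PP(1,1,2)$ is the quotient by $\hat G$.
\end{enumerate}

We index the roots of $N$ by $r\in\{\infty,1,\om,\om^2\}$ and give each a companion:
$$n_\infty=(0,1),\quad n^*_\infty=(1,0),\qquad n_\zeta=(1,-\zeta),\quad n_\zeta^*=(1,2\zeta).$$
The cubic form $\nabla N(X)\cdot n_r$ equals $3X_0X_1^2$, respectively $(X_1+\zeta X_0)(X_1-2\zeta X_0)^2$. Hence
\begin{equation}\label{polar}
\nabla N(X)\cdot n_r=0\iff X\propto n_r\ \text{ or }\ X\propto n_r^*.
\end{equation}
The projectivities preserving the roots of $N$ form the tetrahedral group $\mathfrak A_4$, which permutes the pairs $(n_r,n_r^*)$.

\subsection{Binary quartics.}
Let $\sQ\subset\PP^4$ be the quadric $I(f)=f_0f_4-4f_1f_3+3f_2^2=0$. It consists of three $PGL_2$-orbits: the quartics with simple roots, such as $N$ and $P$, where $J\neq0$; the orbit of $t_0^3t_1$; and the fourth powers. The invariant $J$ vanishes to second order at the fourth powers.

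Define linear forms $D_r(f)=f(n_r)$ and $T_r(f)=\frac14\nabla f(n_r)\cdot n_r^*$. Explicitly,
\begin{align*}
D_\infty&=f_4, & D_\zeta&=(f_0-4f_3)+\zeta(f_4-4f_1)+6\zeta^2f_2,\\
T_\infty&=f_3, & T_\zeta&=(f_0+5f_3)-\zeta(f_1+2f_4)-3\zeta^2f_2 .
\end{align*}
Note that $D_r(f)=T_r(f)=0$ only if $n_r$ is a multiple root of $f$. For $\nu,X\in\CC^2$ put
$$f_{\nu,X}=(\nu_1t_0-\nu_0t_1)^3(X_1t_0-X_0t_1).$$

\begin{lemma}\label{ident}
\begin{itemize}
\item[(i)] $\tau^2=4$, $I\circ\tau=4I$, $D_\infty\circ\tau=4T_\infty$ and $D_\zeta\circ\tau=4\zeta T_{\bar\zeta}$.
\item[(ii)] $J(\tau f_{\nu,X})=N(\nu)^2\,\nabla N(X)\cdot\nu$.
\item[(iii)] The map $y\mapsto Q_y$ identifies $\PP^2/\hat G$ with the cone cut on $\sQ$ by its tangent hyperplane at $P$. It sends the flexes to $P$, and for $y\in\ell$ we have
$$Q_y(t)=3(y_1t_0-y_0t_1)^3\,\nabla P(y)\cdot t.$$
\end{itemize}
\end{lemma}

\begin{proof}
All three are direct expansions. For (ii), take $\nu=(n,1)$ and $X=(x,1)$. Then
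$$\tau f_{\nu,X}=(3n+x-4n^3x,\ n^3-1+3n^2x,\ -n^2-nx,\ n^3x,\ -n^3-3n^2x),$$
and $J$ of this is $n^2(n^3+1)^2(n+3x+4nx^3)$. For (iii), the tangent hyperplane is $f_0+f_3=0$, and on $\ell$ we have $a=y_0^3+2y_1^3$, $b=3y_0y_1^2$ and $\psi=y_0^6-20y_0^3y_1^3-8y_1^6$.
\end{proof}

\begin{lemma}\label{three}
Let $f\in\sQ$, and suppose that three of the forms $D_r,T_r$, with distinct indices, vanish at $f$. Up to $\mathfrak A_4$ and scalars, $f$ is one of the following six quartics. Here $k$ and $m$ count the vanishing $T_r$ and $D_r$ respectively.
$$\begin{array}{c|c|c||c|c|c}
f&(k,m)&J&\tau f&(k,m)&J\\ \hline
(4,0,0,1,0)&(0,4)&-4&(0,-8,0,0,4)&(4,0)&-256\\
(0,1,0,0,4)&(1,3)&-4&(-20,0,0,4,0)&(3,1)&320\\
(48,-13,8,0,-4)&(1,2)&-1372&(68,-48,-16,-4,0)&(2,1)&-3136
\end{array}$$
\end{lemma}

\begin{proof}
Two of the three forms are of the same kind. Using $\mathfrak A_4$, we may assume that their indices are $\om,\om^2$, and that the third index is $1$ if the third form is of that kind too, and $\infty$ otherwise. Applying $\tau$ if necessary, we get $D_\om=D_{\om^2}=0$, that is,
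$$f_0-4f_3=f_4-4f_1=6f_2.$$
If also $D_1=0$, then $f_2=0$ and $I=12f_1f_3$. If instead $T_\infty=0$, then $f_3=0$ and $I=3f_2(8f_1+13f_2)$. The solutions of $I=0$ are the three quartics on the left.
\end{proof}

\subsection{Theta constants.}
Up to translation, a pair of type $(1,3)$ is given by a point $\Om$ of the Siegel space as follows: $A=\CC^2/(\Om\ZZ^2+\ZZ\oplus3\ZZ)$, and $H^0(L)$ has the canonical basis
$$s_j(z)=\sum_{n\in\ZZ\times(\ZZ+j/3)}\ee\big(\tfrac12 n^t\Om n+n\cdot z\big),\qquad j\in\ZZ/3 .$$
The point $y$ corresponds to the curve $\sum y_js_j=0$. The translations preserving $L$ act on $|L|$ as $G$, and $-1$ acts as $\iota$. Put $s=(s_0,s_1,s_2)$ and $s^+=(s_0,s_1+s_2)$.

The dual surface $\hat A=A/G$ has period matrix
$$\hat\Om=\begin{pmatrix}\Om_{22}/3&\Om_{12}\\ \Om_{12}&3\Om_{11}\end{pmatrix},$$
and the quotient map is $\Phi(z)=(z_2,3z_1)$. A hat denotes the objects attached to $\hat\Om$. Thus $\hat\Phi:\hat A\to A$ satisfies $\hat\Phi\Phi=3$. Define
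\begin{equation}\label{M}
M_{ij}=\sum_{\substack{\alpha,\beta\in\ZZ[\om]\\ \alpha\equiv i,\ \beta\equiv j\ (\theta)}}
\ee\Big(\frac{\Om_{11}|\alpha|^2}{3}+\frac{\Om_{12}(\alpha\bar\beta-\bar\alpha\beta)}{3\theta}+\frac{\Om_{22}|\beta|^2}{9}\Big),
\end{equation}
and let $M=(M_{ij})_{i,j\in\{0,1\}}$.

\begin{prop}\label{cubic}
We have $\hat M=M^t$, and
$$(a,b)(s(z))=\hat s^+(\Phi z)\,M,\qquad (a,b)(\hat s(w))=s^+(\hat\Phi w)\,M^t .$$
The matrix $M$ is never zero, and it is invertible exactly when $(A,L)$ is not a product.
\end{prop}

\begin{proof}
The substitutions $(\alpha,\beta)\mapsto(\bar\alpha,-\bar\beta)$ and $(\alpha,\beta)\mapsto(-\alpha,-\beta)$ show that $M_{ij}$ does not depend on the signs of $i$ and $j$. The substitution $(\alpha,\beta)\mapsto(\bar\beta,\bar\alpha)$ gives $\hat M=M^t$. So it is enough to prove the first identity.

Expand $a(s)=\sum s_j^3$ and $b(s)=\sum s_js_{j+1}s_{j+2}$ as sums over triples of vectors $n$. Collect the first coordinates of a triple in $u\in\ZZ^3$, and the second coordinates in $u'$. Put $\epsilon=(1,1,1)$. For $a$, the vector $u'$ runs over $\ZZ^3+\frac13\ZZ\epsilon$. For $b$, it runs over the translate of this lattice by $(-\frac13,0,\frac13)$.

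Identify $\epsilon^\perp$ with $\CC$, carrying the form $2\,\mathrm{Re}(x\bar x')$, so that $\ZZ^3\cap\epsilon^\perp=\ZZ[\om]$. Then
$$u=\tfrac13h_1\epsilon+\alpha/\theta,\qquad u'=\tfrac13h_2\epsilon+\beta/3,\qquad h\in\ZZ^2.$$
Here $\alpha\equiv\pm h_1$ modulo $\theta$, while $\beta\equiv0$ for $a$ and $\beta\equiv\pm1$ for $b$, independently of $h_2$. The signs are fixed by the identification. The exponent is the sum of $\frac16h^t\Om h+h\cdot z$ and the exponent in \eqref{M}. Summing $\ee(\frac16h^t\Om h+h\cdot z)$ over $h_1\equiv i\pmod 3$ gives $\hat s_i(\Phi z)$. This proves the identity.

Finally, $b(s)\neq0$. Moreover $\det M=0$ exactly when $s$ maps $A$ into a cubic of the Hesse pencil. This happens for a product, whereas otherwise $s$ is surjective.
\end{proof}

\section{The geometry of the discriminant curve}

\subsection{The incidence curve.}
Let $L^2=2d\geq6$, with $|L|$ base point free. Let $\sN\subset|L|$ be a general net, so that $\sN=|L|$ if $d=3$. It defines a finite map $\varphi:A\to\sN^\vee$, with ramification divisor $R\in|3L|$.

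Following \cite[\S3]{la-se}, let $\Ga\subset A\times\sN$ be the scheme of pairs $(z,C)$ such that $C$ is singular at $z$. It maps onto $R$. The fibres are points, except for a line over each of the finitely many zeros of $d\varphi$. Hence $\Ga$ is a connected curve. Its arithmetic genus is $9d+1$ \cite[Prop.~3.2]{la-se}, and its push-forward to $\sN$ is the divisor $W$, of degree $6d$. For $d=3$, the divisor $W$ depends holomorphically on $\Om$.

Near a reduced member $C$, the divisor $W$ is the sum of the pull-backs of the discriminants of the versal deformations of the singular points of $C$. Its multiplicity at $C$ is at least the total Milnor number of $C$. A node gives a smooth branch, because it is not a base point.

\begin{lemma}\label{local}
Let $C\in\sN$. In each of the following cases $\Ga$ is smooth over $C$, and the germ of $W$ at $C$ is as stated.
$$\begin{array}{l|l}
C\text{ and its singularities}&W\\ \hline
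\text{integral, one node}&\text{smooth}\\
\text{integral, one cusp}&\text{ordinary cusp}\\
\text{integral, two nodes}&\text{node}\\
\text{integral, one tacnode, }d=3&E_6\\
\text{two elliptic curves meeting in three points, }d=3&\text{ordinary triple point}
\end{array}$$
\end{lemma}

\begin{proof}
Let $\sigma$ be an equation of $C$, and let $V=H^0(L)/\langle\sigma\rangle$. Since $L$ is ample, the derivatives of $\sigma$ along constant vector fields span a complement to $V$ in $H^0(L|_C)=H^0(\om_C)$. These derivatives vanish on the singular scheme of $C$. Therefore
\begin{equation}\label{same}
\text{$V$ and $H^0(\om_C)$ have the same image in }H^0(T^1_C).
\end{equation}

Let $C$ be integral, with normalization $\tilde C$, of genus at least $2$. The sections of $\om_C$ vanishing on the conductor scheme form $H^0(\om_{\tilde C})$, so this scheme imposes independent conditions. If $C$ has two nodes, it follows that $V\to H^0(T^1_C)$ is onto. If $C$ has a cusp, with preimage $x\in\tilde C$, the kernel of $H^0(\om_C)\to H^0(T^1_C)$ is $H^0(\om_{\tilde C}(-x))$. This has codimension $2$, so the map is again onto. In both cases the curves of the given type form a smooth locus of codimension $2$. A general net is transversal to this locus, and so it induces the versal deformation.

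For a tacnode $w^2=x^4$, the conductor ideal is $(w,x^2)$. So the family $|L|$ is locally
\begin{equation}\label{tac}
w^2=x^4+\alpha x^2+\beta x+\gamma,
\end{equation}
where $(\beta,\gamma)$ are coordinates on $|L|$ and $\alpha=\alpha(\beta,\gamma)$ vanishes at the origin. The curve $\Ga$ is smooth, with parameter $x$. Give $\beta,\gamma$ the weights $3,4$. The discriminant is $256\gamma^3-27\beta^4$ plus terms of higher weight, which is a singularity of type $E_6$.

In the last case, the only relation among the residues of a section of $\om_C$ at the three nodes is that their sum vanishes. By \eqref{same}, any two nodes impose independent conditions on $V$. So the three branches of $W$ are pairwise transversal.
\end{proof}

\begin{lemma}\label{integral}
Outside a subset of codimension at least $3$ in $|L|$, the singular integral members are of the types listed in Lemma \ref{local}. Those which do not have just one node form a subset of codimension at least $2$.
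\end{lemma}

\begin{proof}
Let $Y\subset|L|$ be an irreducible family of integral curves of geometric genus $g=d+1-\delta$. Adding translations, we get a family of maps $\tilde C\to A$ of dimension $\dim Y+2$. At a general point, its tangent space injects into the space of sections of the normal sheaf modulo torsion \cite{a-c,d-s}. This sheaf is $\om_{\tilde C}(-\Delta)$, where $\Delta$ is the ramification divisor of $\tilde C\to A$. Since $g\geq2$, we get $\operatorname{codim}Y\geq\delta$, with strict inequality if $\Delta\neq0$.

It remains to exclude a family of tacnodal curves with $\delta=\operatorname{codim}Y=2$ and $d\geq4$. Its tangent space would be all of $H^0(\om_{\tilde C})$. A deformation preserving the tacnode moves the two branches by the same normal vector. So $\om_{\tilde C}$ would not separate the two preimages of the tacnode, and $\tilde C$ would be hyperelliptic. A suitable translate of $C$ then maps to a rational curve in $A/\pm1$. Since $\dim Y=d-3>0$, the Kummer surface would be uniruled, which is absurd.
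\end{proof}

\begin{lemma}\label{reducible}
Let $L\equiv L_1+L_2$, where each $L_i$ is ample or is the class of an elliptic curve. The members $C_1+C_2$ of $|L|$ with $C_i\equiv L_i$ form a closed subset of codimension $L_1\cdot L_2-1$. For a general such member, $C_1\cap C_2$ consists of $L_1\cdot L_2$ nodes.
\end{lemma}

\begin{proof}
The curves numerically equivalent to $L_i$ form a family of dimension $\frac12L_i^2+1$. General ones are reduced, and they are transversal after a general translation. Each sum $C_1+C_2$ has a finite, nonzero number of translates in $|L|$. So the subset has dimension $\frac12(L_1^2+L_2^2)=d-L_1\cdot L_2$.
\end{proof}

\begin{prop}\label{plucker}
Suppose that all singular members of $\sN$ are listed in Lemma \ref{local}, and that all but finitely many have just one node. Then $W$ is reduced and irreducible. If it has $a_1$ nodes, $a_2$ cusps, $d_4$ triple points and $e_6$ points of type $E_6$, then
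$$a_2+2e_6=24d,\qquad a_1+3d_4+e_6=6d(3d-7).$$
\end{prop}

\begin{proof}
The curve $\Ga$ is smooth and connected, of genus $9d+1$, and it maps birationally to $W$. The tangent line to $W$ at the image of $(z,C)$ is the pencil of curves through $z$. So the Gauss map has degree $L\cdot R=6d$. The class formula gives
$$6d=12d+18d-(a_2+2e_6).$$
The genus formula gives
$$a_1+a_2+3d_4+3e_6=(6d-1)(3d-1)-(9d+1)=18d(d-1).\qedhere$$
\end{proof}

\subsection{Arbitrary polarizations.}

\begin{proof}[Proof of Theorem \ref{all}]
Suppose that none of (a), (b), (c) holds. We claim that the non-integral members have codimension at least $3$.

Consider first members $E+C_2$ with $E$ elliptic. If $C_2$ is ample, the codimension is $E\cdot L-1\geq3$ by Lemma \ref{reducible}. If $C_2\equiv jE'$ with $E'$ elliptic, the family has dimension $j-1$ and $d=jE\cdot E'$. Its codimension is $j(E'\cdot L-1)\geq3$.

A non-integral member without elliptic components is a sum $C_1+C_2$ of ample divisors, and we need $C_1\cdot C_2\geq4$. If this fails, the index theorem leaves two possibilities, up to order. The first is $C_1^2=C_2^2=2$, which is (b). The second is $C_1^2=2$, $C_2^2=4$, $C_1\cdot C_2=3$. Then $C_2-C_1$ is isotropic of degree $2$, and (a) holds. This proves the claim.

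A general net thus contains only integral curves. Lemma \ref{integral} and Proposition \ref{plucker} apply, with $d_4=e_6=0$.

Conversely, suppose that (a) or (b) holds. If there is an elliptic curve of degree $1$, then $W$ is not a curve. Assume that there is none. In case (a), the class $L-E$ is ample unless $d=E\cdot L=3$. In that event $L-E\equiv jE'$ with $jE'\cdot L=3$, so $j=1$. In all cases, therefore, Lemma \ref{reducible} applies with $L_1\cdot L_2=2$ or $3$. Then $W$ has a multiple component, or a point of multiplicity at least $3$. Finally, in case (c), the tacnodal member has Milnor number $3$, so $W$ has a point of multiplicity at least $3$.
\end{proof}

\subsection{The even pencil.}
From now on $d=3$ and $(A,L)$ is not a product. A sum of two ample divisors has square at least $8$. Hence a non-integral member of $|L|$ has one of two forms:
\begin{itemize}
\item $E+\Theta$, with $E$ elliptic of degree $2$ and $\Theta$ a theta divisor;
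\item $E+E'$, with $E,E'$ elliptic and $E\cdot E'=3$.
\end{itemize}
There are finitely many members of the second form. If $\Theta$ is reducible, the three elliptic curves in $E+\Theta$ have pairwise intersection number $1$, and $(A,L)$ is a Birkenhake--Lange pair. All members of $|L|$ are reduced.

The line $\ell\subset|L|$ is the pencil of \emph{even} curves $s^+\cdot(y_0,y_1)=0$. At six points of $A[2]$ we have $s^+=0$, and even curves have odd local equations there. The other ten points form a set $\Sigma$. At these $s_1=s_2$, and even curves have even local equations \cite[\S4.7]{b-l}. For $z\in\Sigma$, the unique even curve $C_z$ through $z$ is singular at $z$.

\begin{lemma}\label{one}
Let $C$ be an even curve. If $C$ is integral with two nodes, it contains no point of $\Sigma$. If $C$ is integral with a tacnode, or $C=E+E'$, it contains exactly one. No even curve has a cusp as its only singularity.
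\end{lemma}

\begin{proof}
A unique singular point of $C$ is fixed by $-1$. If it is a double point, it lies in $\Sigma$. An even function cannot define an ordinary cusp. The three nodes of $E+E'$ form a coset of a group of order $3$, stable under $-1$, so exactly one of them lies in $A[2]$.

Suppose that $C$ is integral with two nodes. Then $\tilde C$ has genus $2$, and $-1$ lifts to its hyperelliptic involution. The isogeny $\mathrm{Jac}(\tilde C)\to A$ has degree $C^2/2=3$. Assume that a node lies in $A[2]$. If $-1$ exchanges its two branches, they are tangent, which is absurd. Otherwise its preimages are two Weierstrass points. Their difference is then an element of order $2$ in a kernel of order $3$, which is also absurd.
\end{proof}

We use $\nu$, with $(y_0,y_1)=\nu M$, as a coordinate on $\ell$. Put
$$p=P\circ M,\qquad X(\nu)=(-\partial_1p(\nu),\,\partial_0p(\nu)),\qquad Z(\nu)=\nabla N(X(\nu))\cdot\nu .$$
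As $p$ and $N$ have simple roots, $\nu\mapsto\nabla N(X(\nu))$ defines a self-map of $\PP^1$ of degree $9$. Hence $Z$ is a nonzero form of degree $10$.

\begin{lemma}\label{ten}
The divisor of $Z$ on $\ell$ is $\sum_{z\in\Sigma}C_z$.
\end{lemma}

\begin{proof}
The map $\Phi$ is bijective on $2$-torsion points. If $s^+(z)=0$, then $a$ and $b$ vanish at $s(z)$, so $\hat s^+(\Phi z)=0$ by Proposition \ref{cubic}. Hence $\Phi(\Sigma)=\hat\Sigma$.

Let $z\in\Sigma$, let $y=\nu M$ be the point $C_z$, and put $X=\hat s^+(\Phi z)$. For $x_1=x_2$ we have $4(a,b)(x)=\nabla N(x_0,x_1+x_2)$. Since $3z=z$ in $A$, Proposition \ref{cubic} gives
$$\nabla N(s^+(z))\propto XM,\qquad \nabla N(X)\propto s^+(z)M^t .$$
Now $s^+(z)\propto(y_1,-y_0)$, so the second relation yields $\nabla N(X)\cdot\nu=0$. The vector $\nabla N(y_1,-y_0)$ is orthogonal to $\nabla P(y)$, so the first yields $\nabla p(\nu)\cdot X=0$, that is, $X\propto X(\nu)$. Therefore $Z(\nu)=0$.

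If $A$ contains no elliptic curve, the ten curves $C_z$ are distinct by Lemmas \ref{integral} and \ref{one}. This proves the statement for such $A$, and the general case follows by continuity.
\end{proof}

The four distinguished curves of the introduction are the even curves $C_r$ given by $\nu=n_r$.

\begin{prop}\label{four}
Each $C_r$ is the birational image of a theta divisor under an isogeny of degree $3$. Moreover:
\begin{itemize}
\item[(i)] if $D_r(p)=0$, then $C_r=E+E'$ with $E\cdot E'=3$, and $C_r$ is a vertex;
\item[(ii)] if $T_r(p)=0$, then $C_r$ is integral with a tacnode;
\item[(iii)] otherwise $C_r$ is integral with two nodes.
\end{itemize}
Thus $k=\#\{r:T_r(p)=0\}$ and $m=\#\{r:D_r(p)=0\}$.
\end{prop}

\begin{proof}
By Proposition \ref{cubic}, $\hat\Phi^{-1}(C_r)$ has the equation $(a,b)(\hat s)\cdot n_r=0$. It is the preimage of a triangle under the finite map $\hat s$. So it is a sum of three members of $|\hat L|$ without common components, permuted transitively by $\ker\hat\Phi$. One of them, divided by its stabilizer of order $3$, is a theta divisor which maps birationally to $C_r$. Hence $C_r$ is either integral of geometric genus $2$, or of the form $E+E'$.

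A vertex is a curve invariant under a translation of order $3$. It is an \'etale cover of a theta divisor, hence smooth or reducible. Conversely, $E+E'$ is invariant under the differences of its three nodes. So $C_r$ is reducible if and only if it is a vertex, which means $D_r(p)=P(n_rM)=0$.

By Lemmas \ref{one} and \ref{ten}, the curve $C_r$ fails to be integral with two nodes exactly when $Z(n_r)=0$. By \eqref{polar}, this means that $\nabla p(n_r)$ is orthogonal to $n_r$ or to $n_r^*$, that is, $D_r(p)T_r(p)=0$. The two factors cannot both vanish, since $p$ has simple roots.
\end{proof}

\begin{prop}\label{caseI}
Suppose that $A$ contains no elliptic curve of degree $2$. Then $W$ is reduced and irreducible, with the singularities stated in Theorem \ref{list} (I). Its singular points other than cusps are the $G$-translates of the $C_r$.
\end{prop}

\begin{proof}
Proposition \ref{plucker} applies, and gives $a_1+3d_4+e_6=36$. The orbit of $C_r$ consists of nine nodes of $W$, or nine points of type $E_6$, or three triple points. In each case it contributes $9$ to this sum. The four orbits are distinct, so they exhaust the sum. Finally, $a_2=72-2e_6=18(4-k)$.
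\end{proof}

\subsection{The range of the matrix $M$.}
The following statement is a form of part of Mukai's theorem \cite{mukai}.

\begin{prop}\label{onto}
Every invertible $2\times2$ matrix is proportional to $M(\Om)$ for some $\Om$. Hence every point of $\sQ$ with $J\neq0$ occurs as $p$.
\end{prop}

\begin{proof}
If $A$ contains no elliptic curve, the $C_r$ are the even curves of geometric genus $2$. So the line $\ell$, its four vertices and the four points $C_r$ depend only on the polarized surface. A change of period matrix therefore multiplies $[M]\in\PP^3$ on the left and on the right by elements of the finite groups preserving the roots of $N$ and of $P$. By continuity this holds for all $\Om$. Thus $[M]$ descends to a holomorphic map on a finite cover of the moduli space. By Remmert's theorem, it suffices to show that this map has rank $3$ somewhere and is proper over $PGL_2$.

Let $Y=\operatorname{Im}\Om$. Keep $\Om_{12}$ bounded and let $Y_{11},Y_{22}\to\infty$. The leading terms of \eqref{M} give
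$$\frac{M_{10}}{M_{00}}\sim3\,\ee\Big(\frac{\Om_{11}}3\Big),\qquad \frac{M_{01}}{M_{00}}\sim3\,\ee\Big(\frac{\Om_{22}}9\Big),\qquad \frac{M_{00}M_{11}}{M_{01}M_{10}}\to\frac{1+2\cos(2\pi\Om_{12}/3)}{3}.$$
So the map has rank $3$ somewhere.

Now take a sequence of pairs leaving every compact subset of the moduli space. By Mahler's criterion, their lattices $\Lambda$ contain primitive vectors $\lambda$ with $H(\lambda,\lambda)\to0$, where $H$ is the Hermitian form of the polarization. The group $\operatorname{Im}H(\lambda,\Lambda)$ is $\ZZ$ or $3\ZZ$. In the second case $\lambda/3$ is a vector of the first kind for $\hat A$. Since $\hat M=M^t$, we may assume that we are in the first case.

We can then choose the period matrix so that $\lambda=(1,0)$. This gives
$$\kappa:=Y_{11}-Y_{12}^2/Y_{22}=H(\lambda,\lambda)^{-1}\to\infty.$$
Using $SL_2(\ZZ)$ on the second pair of periods, we may also assume $Y_{22}/3\geq\sqrt3/2$. The general term of \eqref{M} has absolute value
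$$\exp\Big(-2\pi\Big[\frac{\kappa|\alpha|^2}3+Y_{22}\Big|\frac\beta3+\frac{Y_{12}}{Y_{22}}\,\frac\alpha\theta\Big|^2\Big]\Big).$$
Hence the terms with $\alpha\neq0$ contribute $o(1)$, and $M_{10},M_{11}\to0$. On the other hand,
$$M_{00}=\sum_{\gamma\in\ZZ[\om]}\ee(\Om_{22}/3)^{|\gamma|^2}+o(1),\qquad |\ee(\Om_{22}/3)|<1/200,$$
so $|M_{00}|>1/2$ eventually. Therefore $[M]$ leaves every compact subset of $PGL_2$.
\end{proof}

\subsection{The equation.}

\begin{proof}[Proof of Theorem \ref{eq}]
Put $\sW(y)=J(\tau(Q_y\circ M))$, an invariant form of degree $18$. At the point $y=\nu M$ of $\ell$, Lemma \ref{ident} (iii) gives $Q_y\circ M=3(\det M)^3f_{\nu,X(\nu)}$. By Lemma \ref{ident} (ii),
\begin{equation}\label{restr}
\sW|_\ell=27(\det M)^9\,N(\nu)^2Z(\nu)\neq0 .
\end{equation}

By Proposition \ref{onto}, there is $\Om_0$ with $\det M\neq0$ and $T_\infty(p)=0$. By analytic continuation, it suffices to prove the theorem for very general $\Om$ near $\Om_0$. For such $\Om$, the surface $A$ contains no elliptic curve and $k=m=0$.

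\smallskip
\emph{Step 1: the equation of $W$ is $\sW+c\,\Pi^2$ for some constant $c$.}

The irreducible curve $W$ meets $\ell$ doubly at the four points $C_r$, and it contains the ten points $C_z$. These points are distinct, so $W$ cuts on $\ell$ the divisor of $N^2Z$. The equation of $W$ is an eigenvector of $\hat G$. It vanishes at no vertex, and not identically on $\ell$, so it is invariant. After scaling, its difference with $\sW$ vanishes on $\ell$. It then vanishes to even order on all nine mirrors, which proves Step 1.

\smallskip
\emph{Step 2: an ideal of colength $4$.}

For $\Om_0$, the point $y^0=C_\infty$ is not a vertex, and $W$ has a singularity of type $E_6$ there. In particular $W$ does not contain $\ell$, so $c$ extends continuously to $\Om_0$. Choose local coordinates $(u,\eta)$ at $y^0$ in which $\iota(u,\eta)=(u,-\eta)$, and put $v=\eta^2$. Locally $\Pi^2$ is $v$ times a unit. Dividing by this unit, we write $\sW$ as $g(u,v)$, and the equation of $W$ as $f=g+cv$. Consider the ideal
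$$\mathfrak a=(f_u,\ f-vf_v)=(g_u,\ g-vg_v).$$
It vanishes at the singular points of both curves $f=0$ and $g=0$ in the $(u,v)$-plane.

For $\Om_0$, the function $f(u,\eta^2)$ is of type $E_6$. Its cubic part is a cube, so
\begin{equation}\label{cusp}
f=c_1u^3+c_2v^2+\text{terms of higher weight},\qquad c_1c_2\neq0,
\end{equation}
where $u,v$ have weights $2,3$. Hence $\mathfrak a$ has colength $4$ at the origin. For nearby $\Om$ it has total colength $4$ near the origin.

\smallskip
\emph{Step 3: the zeros of $\mathfrak a$.}

We exhibit two zeros, each of multiplicity at least $2$. The first is the image $x_1$ of $C_\infty$. There $v=0$ and $f(u,0)$ has a double root, so $f_u$ vanishes and $f-vf_v$ vanishes to second order.

For the second we use \eqref{tac}, where $\alpha$ now depends also on $\Om$. We have
$$(x-\lambda)^3(x+3\lambda)=x^4-6\lambda^2x^2+8\lambda^3x-3\lambda^4 .$$
For $\Om_0$, the function $\alpha(8\lambda^3,-3\lambda^4)+6\lambda^2$ has a double zero at $\lambda=0$. So for $\Om$ it has a small zero $\lambda$. This zero is not $0$, because $|L|$ contains no tacnodal curve by Proposition \ref{caseI}. We get a cuspidal curve near $y^0$, which is not even by Lemma \ref{one}. Its image $x_2$ is a cusp of $f=0$, with $v\neq0$. There $\mathfrak a\subset(f,f_u,f_v)$, so its colength is at least $2$.

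Therefore $x_1$ and $x_2$ are the only zeros of $\mathfrak a$ near the origin.

\smallskip
\emph{Step 4: $c=0$.}

We have $\tau f_{n_\infty,X}=t_0^3(X_0t_0-4X_1t_1)$, and the second coordinate of $X(n_\infty)$ is $4T_\infty(p)$. So at $y=C_\infty$ the quartic $\tau(Q_y\circ M)$ is a fourth power for $\Om_0$, and is not one for $\Om$.

The image of $y\mapsto\tau(Q_y\circ M)$ is a hyperplane section of $\sQ$. It meets the rational normal curve of fourth powers in finitely many points, which vary continuously with $M$. Hence for $\Om$ there is a point $x_3\neq x_1$ near the origin where $\tau(Q_y\circ M)$ is a fourth power. Since $J$ vanishes there to second order, $x_3$ is a singular point of $g=0$, and so a zero of $\mathfrak a$. By Step 3, $x_3=x_2$. At this point $f=g=0$ and $v\neq0$. Thus $c=0$.
\end{proof}

\subsection{The list of singularities.}

\begin{proof}[Proof of Theorem \ref{list}]
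Put $q=\tau p$. By Lemma \ref{ident}, the map $y\mapsto\tau(Q_y\circ M)$ identifies $\PP^2/\hat G$ with the cone cut on $\sQ$ by its tangent hyperplane at $q$. The curve $W$ is the pull-back of $J=0$. We use $PGL_2$ to put $q$ in normal form. Below, $u,v$ is a suitable basis of $\langle a,b\rangle$, and $w$ is a nonzero multiple of $\psi$ plus a quadratic form in $a,b$.

\begin{itemize}
\item If $q$ has simple roots, we may take $q=P$. The form $J(Q_y)$ is invariant of degree $18$, and it vanishes on $\ell$ but not at the flexes. So it is a multiple of $\Pi^2$, and $J$ cuts a reduced irreducible curve on the cone. Since $\ell\not\subset W$ by \eqref{restr}, the pull-back $W$ is reduced.
\item If $q=t_0^3t_1$, the cone is $\{(-3u^2,w,uv,0,v^2)\}$, and $W$ has the equation
\begin{equation}\label{nf}
v^2(w^2+4u^3v)=0 .
\end{equation}
\item If $q=t_0^4$, the cone is $\{(w,3u^2,2uv,v^2,0)\}$, and $W$ has the equation $v^3(4u^3-wv)=0$.
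\end{itemize}

In case (I) the curve $W$ is reduced. In case (II) it has a multiple component, by Lemma \ref{reducible}. It has no triple component, because all but finitely many singular members have just one or two nodes. In case (III) it has a triple component. So the three cases correspond to the three normal forms, in this order. In particular, case (I) is characterized by $J(\tau p)\neq0$.

\smallskip
\emph{Case} (I). The singularities are given by Proposition \ref{caseI}. By Lemma \ref{three}, only the six listed pairs can have $k+m\geq3$. They all occur, by Proposition \ref{onto}, because $J(f)J(\tau f)\neq0$ in each row of the table.

At $f=(48,-13,8,0,-4)$ the three forms $D_\om,D_{\om^2},T_\infty$ have an isolated common zero on the threefold $\sQ$, and the other five forms do not vanish. So any subset of these three is the exact set of vanishing forms at some nearby point. The same holds at $\tau f$. This gives all pairs with $k+m\leq2$.

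\smallskip
\emph{Case} (II). Let $F=\{v=0\}$ and $W'=\{w^2+4u^3v=0\}$, as in \eqref{nf}. The members $E+\Theta$ are parametrized injectively by the elliptic curve $A/E$, and they fill a multiple component of $W$. So $F$ is not a triangle. It is therefore a smooth cubic, consisting exactly of these members.

If $E+\Theta$ has two nodes, then $W$ is locally a sum of two smooth branches, hence equals $2F$. If it has a tacnode, then $W$ has multiplicity at least $3$ there, and $W'$ passes through this point. The double cover $\Theta\to A/E$ has two ramification points, so there are $2\cdot9$ tacnodal members $E+\Theta$. Thus the orbit $F\cap W'=\{v=w=0\}$ is free. Along it $v,w$ give local coordinates, so $W'$ is smooth and simply tangent to $F$.

Outside $F$, the zeros of $Z$ are simple, by Lemmas \ref{one} and \ref{ten}. By \eqref{restr}, the singular points of $W'$ on $\ell$ are then exactly the $C_r$. These do not lie on $F$, and their types are given by Proposition \ref{four} and Lemma \ref{local}.

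Any singular point of $W'$ off the mirrors lies over the unique singular point $x=\{u=w=0\}$ of the curve $w^2+4u^3v=0$ on the cone. This point is an ordinary cusp. By \eqref{cusp}, a tacnodal $C_r$ lies over $x$, so $k\leq1$. Conversely, let a point of $\ell$ lie over $x$. If it is a vertex, $W'$ has multiplicity at least $4$ there, which is impossible. If it is not a vertex, it is a singular point of $W'$ and not a node, so it is a tacnodal $C_r$. Hence $W'$ has $18$ cusps if $k=0$, and none if $k=1$.

The group $\hat G$ permutes the components of $W'$ transitively, so their number divides both $18$ and $12$. Each of the three points of $F\cap\ell$ is a curve containing at most two points of $\Sigma$. So $C_z\notin F$ for some $z\in\Sigma$, and the branch of $W'$ defined by $z$ is stable under $\iota$. The number of components is therefore odd, hence $1$ or $3$. Three quartics cannot carry $18$ cusps, or $9$ points of type $E_6$. So $W'$ is irreducible.

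By Lemma \ref{ident} (i), $k$ counts the vanishing $D_r(q)$, and $m$ the vanishing $T_r(q)$. Since $J(q)=0$, Lemma \ref{three} gives $k+m\leq2$. For existence, take $q=(t_0+nt_1)^3(t_0+xt_1)$ with $n\neq x$. Then
\begin{gather*}
D_\infty(q)=n^3x,\qquad D_\zeta(q)=(1-\zeta n)^3(1-\zeta x),\qquad 4T_\infty(q)=n^2(n+3x),\\
4T_\zeta(q)=(1-\zeta n)^2(4+5\zeta n-\zeta x-8\zeta^2nx),\\
J(\tau q)=-n^2(1-n^3)^2(n+3x-4nx^3).
\end{gather*}
By Proposition \ref{onto}, $q$ occurs whenever $J(\tau q)\neq0$. A general $(n,x)$ gives $(k,m)=(0,0)$. A general point of the line $x=0$ gives $(1,0)$, and the point $(n,x)=(-4/5,0)$ gives $(1,1)$. A general point of the line $n=-3x$ gives $(0,1)$, and the points of this line with $6x^2-4x+1=0$ give $(0,2)$.

\smallskip
\emph{Case} (III) is \cite[Prop.~4.3]{la-se} together with \cite[\S2.1]{ca-se}.
\end{proof}

\begin{rem}\label{rho}
Tacnodes occur on surfaces of Picard number one. Let $h$ be a cubic polynomial such that the curve $B:\ w^2=h(x)^2-1$ has genus $2$. The divisor of $w-h$ shows that the difference of the two points at infinity has order $3$ in $\mathrm{Jac}(B)$. Let $A$ be the quotient by this element. The image of $B$ defines a polarization of type $(1,3)$ on $A$. The two points at infinity are conjugate, so they give tangent branches, and the image has a tacnode.

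Suppose that $\mathrm{Jac}(B)$ had Picard number at least $2$ for very general $h$. It would then have a non-scalar symmetric endomorphism commuting with a finite index subgroup of the monodromy group. The degeneration to $h=x^3+1$ gives two vanishing cycles with intersection number $1$. They would be eigenvectors of this endomorphism, with the same eigenvalue. So they would span a unimodular Hodge substructure of rank $2$, and $\mathrm{Jac}(B)$ would be a polarized product, which is impossible.

In particular, the assertion of \cite[Prop.~2.2]{la-se}, that curves of genus $2$ have only ordinary singularities, needs a generality assumption. We have not used it.
\end{rem}

\section{The AC3 surfaces}

Let $\mathcal C\subset|L|$ be the smooth cubic $\sum y_i^2y_{i+1}=0$. It contains no flex. The AC3 surface of \cite{al-cat} is the free quotient $S'/G$, where
$$S'=\Big\{(y,z)\in\mathcal C\times A\ \Big|\ \sum y_js_j(z)=0\Big\}.$$

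\begin{proof}[Proof of Theorem \ref{AC3}]
By Theorem \ref{list}, $\mathcal C$ is not a component of $W$. The fibres of $S'\to\mathcal C$ are reduced, so $S'$ has isolated singularities. Again by Theorem \ref{list}, $W$ has multiplicity at most $3$ outside the flexes. So the fibres have only singularities of type $A_n$ with $n\leq3$. At such a point $S'$ has an equation
$$w^2=x^{n+1}+t\,h(x)+t^2(\cdots),\qquad \deg h\leq n-1,$$
where $t$ is a parameter on $\mathcal C$. For $n=1$ this is a smooth point or a rational double point.

For $n\geq2$ we claim that $h\neq0$. It suffices to show that $V\to H^0(T^1_C)$ is injective for the fibre $C$. For integral $C$, this follows from the proof of Lemma \ref{local}. Otherwise $C=E+\Theta$, with $\Theta$ smooth and tangent to $E$. The sections of $\om_C$ vanishing on the conductor scheme form the $3$-dimensional space $H^0(\om_E)\oplus H^0(\om_\Theta)$. A nonzero form on $E$ has nonzero image in $T^1_C$. So the image of $H^0(\om_C)$ has dimension at least $2$, and the claim follows from \eqref{same}.

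If $h(0)\neq0$, the point is smooth. If $h(0)=0$ and $h'(0)\neq0$, it is a node. Otherwise $h$ is a nonzero multiple of $x^2$. Then the right-hand side either has multiplicity $2$, or has a nonzero cubic part which is not a cube. The singularity is then of type $A$ or $D$.

By adjunction, the canonical bundle of $S'$ is the restriction of $\hol_{\mathcal C}(1)\boxtimes L$, which is ample. So $S'/G$ is a canonical model. It is a deformation of the smooth AC3 surfaces of \cite{ca-se}, and therefore has $p_g=q=2$ and $K^2=6$.
\end{proof}

\end{document}
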